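\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}
\title{Classical Simulation of Stably Gapped Hamiltonians\\ in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article concerns the classical cost of computing ground state properties of gapped lattice Hamiltonians in arbitrary dimension. We consider translationally invariant Hamiltonians whose gap survives weak perturbations with power-law tails. We prove that the energy density and all local expectation values in the thermodynamic limit can be computed to accuracy $\delta$ in time $\exp(\mathrm{polylog}(1/\delta))$. Earlier algorithms of this kind require a gapped path to a solvable model, whereas we assume nothing about the phase. The proof also shows that finite-size errors and the splitting of the ground states are stretched-exponentially small. Translational invariance cannot be dropped: without it, the ground state energy of a stably gapped Hamiltonian on the square lattice is NP-hard to estimate, under randomized reductions.
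\end{abstract}

\tableofcontents

\section{Introduction}

In this article we ask whether a gapped phase of matter can be hard to simulate on a classical computer. We fix a translationally invariant interaction on a $D$-dimensional lattice and wish to know its ground state energy density, or another local expectation value, up to an error $\delta$. Cutting the lattice into cubes and diagonalizing one of them gives the energy density in time $\exp(O(\delta^{-D}))$. The question is whether a spectral gap removes the exponential dependence on $1/\delta$.

Some assumption is needed. For general interactions in two dimensions the energy density is intractable \cite{AI,WC}. It still encodes translationally invariant quantum computations when the gap is inverse polynomial in the system size \cite{DCST}. Semidefinite programs give convergent bounds on local expectation values \cite{FFS}, but in general at no computable rate \cite{Xu}. For chains, a constant gap does lead to efficient algorithms \cite{LVV,Huang15}.

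Much less is known in higher dimensions. Unique gapped ground states on the square lattice were recently shown to obey an area law and to have PEPS approximations of polynomial bond dimension \cite{OAI}, but these are existence statements. The results closest to ours are those of Osborne \cite{Osborne} and Huang \cite{Huang20}. They obtain the running time $\exp(\mathrm{polylog}(1/\delta))$ when a gapped path connects the Hamiltonian to one whose ground state is known. Huang also proves rapid convergence in the system size in the trivial phase, and his algorithm needs only the existence of the path. In both works the ground state is controlled by transporting it from the solvable end of the path. They therefore say nothing about a phase in which no solvable model is available.

We replace the path by an assumption on the Hamiltonian itself: its gap should survive weak perturbations. This expresses that the Hamiltonian lies in the interior of a gapped phase, and it is the kind of property established in the stability theorems \cite{BHM,BH,MZ}. We prove that it implies a quasi-polynomial classical algorithm in every dimension. Frustration and topological degeneracy are allowed, and we assume neither an area law nor a gap in the presence of a boundary.

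The proof rests on two observations. The first is that on a large scale a stably gapped ground state can be compared with a product state over blocks. Stability forces the two to agree to constant accuracy on typical balls of radius $R$, once the blocks have side $\mathrm{poly}(R)$. The second is that constant accuracy is enough. A time average of a local observable, computed inside the ball, has an almost deterministic value in the ground state. Its \emph{median} in the product state thus gives the true expectation value up to $e^{-cR}$, although its mean is far less accurate. Block product states are a standard tool \cite{BBT}. The time average is due to Hastings and Kitaev \cite{Has06,Kit06}, and Chen and King \cite{CK} use it to read expectation values from a single copy of the ground state. What we add is that stability lets a classically computable state take the place of that copy.

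Without translational invariance the method works at most sites, and we show that exceptional sites are unavoidable. Hardness under a gap promise alone is known \cite{HKTAP}. To make the gap stable we start from the stable formulas of \cite{FKS,Paradise} and lay them out in the plane, using wires of toric code \cite{Kit03} whose contents a local perturbation cannot read.

\section{Preliminaries}

\subsection{Notation}

We work on the torus $\Lambda=(\mathbb{Z}/L\mathbb{Z})^D$ with $N=L^D$ sites, each of dimension $d\geq2$. Distances are measured in the maximum norm, $B_R(x)$ is the ball of radius $R$ about $x$, and $B_R=B_R(0)$. A \emph{Hamiltonian} is a sum
\[
H=\sum_{x\in\Lambda}h_x,
\]
where $h_x$ is Hermitian, acts on $B_1(x)$ and has norm at most one. Longer ranges are brought into this form by grouping sites. If the $h_x$ are the translates of one operator $h$, we call $H$ translationally invariant (TI) and write $H=H_L$. For a box $Q$ we denote by $H_Q$ the sum of the terms inside $Q$. It always has open boundary conditions, even if $Q$ has side $L$. The eigenvalues of $H$ are $E_1\leq E_2\leq\dots$, and $\tau^H_t(A)=e^{itH}Ae^{-itH}$.

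An \emph{observable} is a Hermitian operator of norm at most one. We regard states as linear functionals and identify a unit vector with its state. The trace distance of two states on a region $B$ is
\[
\|\sigma-\rho\|_B=\max\{\rho(v)-\sigma(v):\ v\text{ an observable on }B\}.
\]
The probabilities of an outcome of a measurement on $B$ differ by at most half this distance. We call $\lambda$ a \emph{median} of a Hermitian operator $A$ in the state $\sigma$ if the events $A\leq\lambda$ and $A\geq\lambda$ both have probability at least $1/3$. An interval of probability greater than $2/3$ contains every median.

\subsection{Stable gaps}

We fix parameters $\gamma,\epsilon\in(0,1]$, $p\geq2D$ and $m_0\geq1$. A perturbation $V=\sum_xv_x$ is \emph{admissible} if there is an integer $R\geq1$, called its range, such that every $v_x$ is Hermitian, acts on $B_R(x)$ and satisfies
\begin{equation}\label{adm}
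\|v_x\|\leq\epsilon R^{-p}.
\end{equation}

\noindent\textbf{Condition (S):} There is an integer $m$ such that for every admissible $V$
\[
E_{m+1}(H+V)-E_m(H+V)\geq\gamma .
\]
If $m>m_0$, we also require $E_m(H+V)-E_1(H+V)\leq1/L$.
\medskip

A Hamiltonian that satisfies (S) is called \emph{stably gapped}. We write $P$ for the projector onto its $m$ lowest levels and $\rho=\tr(P\,\cdot)/m$. The degeneracy $m$ may depend on $L$ and may be unbounded, as it is in fracton models. If it is bounded, nothing but the gap is assumed.

The exponent $p$ may be arbitrarily large. Thus (S) holds as soon as these spectral properties persist in a neighbourhood of $H$ with respect to some polynomially weighted interaction norm. Perturbations with sufficiently fast power-law decay are, for example, among those treated in \cite{MZ}.

Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on $D,d,\gamma,\epsilon,p,m_0$. They may change from line to line.

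\subsection{Locality estimates and the spectral flow}

We use the Lieb--Robinson bound in two forms.

\begin{lemma}[\cite{HK,NSY}]\label{LR}\
\begin{enumerate}
\item Let $V$ be admissible of range $R$, or let $V=0$ and $R=1$. For $A$ acting on $X$ and $A'$ acting on $Y$,
\[
\|[\tau_t^{H+V}(A),A']\|\leq2|X|\,\|A\|\,\|A'\|\,e^{C|t|-\dist(X,Y)/R}.
\]
\item Let $K_u=\sum_{x}\sum_{k\geq1}K_{x,k}(u)$ for $0\leq u\leq1$, where $K_{x,k}(u)$ is Hermitian, acts on $B_k(x)$ and has norm at most $Ce^{-c\sqrt k}$. The evolution generated by $K_u$ maps any observable on $B_k(x)$ to within $C'e^{-c'\sqrt k}$ of an observable on $B_{2k}(x)$. Here $C'$ and $c'$ depend only on $C$, $c$ and $D$, and not on the dimensions of the sites.
\end{enumerate}
\end{lemma}

The constant in the first part is controlled by $\sup_x\sum_{Z\ni x}|Z|\,\|\Phi_Z\|e^{\operatorname{diam}(Z)/R}$, where $\Phi_Z$ are the terms of $H+V$. This is bounded uniformly in $R$ because $p\geq2D$. As usual, a bound on the commutators with all operators outside a region also bounds the error made by taking the normalized partial trace onto that region.

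Fix an even real function $F$ with $\int F=1$ and $|F(t)|\leq Ce^{-|t|^{2/3}}$, whose Fourier transform vanishes outside $(-\gamma,\gamma)$. Such functions are constructed in \cite{BMNS}.

\begin{lemma}[\cite{HW,BMNS}]\label{flow}
Let $H_u$ be a continuously differentiable path of Hermitian operators with $E_{m+1}-E_m\geq\gamma$, and let $P_u$ project onto the $m$ lowest levels. Put
\[
\cF_u(A)=\int F(t)\,\tau_t^{H_u}(A)\,dt,\qquad
\cI_u(A)=\int F(t)\int_0^t\tau_{t'}^{H_u}(A)\,dt'\,dt,\qquad K_u=\cI_u(\dot H_u).
\]
Then
\[
[\cF_u(A),P_u]=0,\qquad i[H_u,\cI_u(A)]=\cF_u(A)-A,\qquad\dot P_u=i[K_u,P_u].
\]
In particular $P_u=U_uP_0U_u^\dagger$, where $\dot U_u=iK_uU_u$ and $U_0=1$.
\end{lemma}

\subsection{Stable formulas}

The hardness proof uses the following consequence of the smooth and strong PCP theorem.

\begin{theorem}[\cite{Paradise}]\label{pcp}
There are constants $b$ and $\alpha>0$ and a polynomial-time map from Boolean formulas to 3CNF formulas with the following properties. It preserves the number of satisfying assignments. Every variable of the output occurs in at most $b$ clauses. If the output is satisfiable, an assignment at Hamming distance $k$ from the set of satisfying assignments violates at least $\alpha k$ clauses.
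\end{theorem}

By the theorem of Valiant and Vazirani \cite{VV}, finding the satisfying assignment of such a formula is NP-hard under randomized reductions, even when it is promised to be unique.

\section{Complexity of stably gapped ground states}

We can now state the main theorem. In algorithmic statements the matrix entries of the input are assumed to be available to any required number of digits.

\begin{theorem}\label{main}
Let $H_L$ be TI with local term $h$, and suppose that it is stably gapped for all $L$ in an infinite set $\cL$. Then there is a TI state $\omega$ of the infinite lattice for which the following hold.
\begin{enumerate}
\item For $L\in\cL$ and every observable $O$ on a ball of radius $cL^{1/p}$,
\[
\|P_LOP_L-\omega(O)P_L\|\leq Ce^{-cL^{1/p}}.
\]
\item For $L\in\cL$ and $j\leq m$,
\[
|E_j(H_L)-L^D\omega(h)|\leq Ce^{-cL^{1/p}}.
\]
\item Given $h$, an observable $O$ on $B_r$ and $\delta\leq1/2$, a deterministic classical algorithm computes $\omega(O)$ to within $\delta$ in time
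\[
\exp\big(C(r+\log(1/\delta))^{pD}\big).
\]
\end{enumerate}
\end{theorem}

The first conclusion contains the local indistinguishability of the ground states. This is a hypothesis of the stability theorem of \cite{BHM}, and here it is a consequence of stability.

A phase may also contain unstable Hamiltonians. The next corollary shows that a single stable point is enough, and that the algorithm need not know where it is.

\begin{corollary}\label{phase}
Let $h^{(u)}$, $0\leq u\leq1$, be a continuously differentiable path of local terms. Suppose that for all large $L$ the Hamiltonian $H_L^{(0)}$ is stably gapped and $E_{m+1}-E_m\geq\gamma$ along the path. Then the ground state expectation values of any local observable for $H_L^{(1)}$ converge with error $O(\exp(-cL^{1/(2p)}))$, where the constants may depend on the path and the observable. The limit can be computed from $h^{(1)}$ in time $\exp(\mathrm{polylog}(1/\delta))$.
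\end{corollary}

For Hamiltonians that are not TI we have the following two statements.

\begin{theorem}\label{most}
Let $H$ be stably gapped with $m=1$, let $O_x$ be observables on $B_r(x)$, and let $\nu,\delta\leq1/2$. There is a classical algorithm that estimates all $\rho(O_x)$, using time $\exp(C(r+\log(1/\delta))^{pD}\nu^{-2D})$ per site, and whose error exceeds $\delta$ at no more than $\nu N$ sites.
\end{theorem}

\begin{theorem}\label{hard}
Let $D=2$ and $p=8$. There are constants $d,\gamma,\epsilon,\delta_0$ for which the following problem is NP-hard under randomized Turing reductions: given a Hamiltonian with commuting terms, promised to be stably gapped with $m=1$, estimate $E_1$ to within $\delta_0$. The same holds for estimating the ground state expectation value of a given local observable to within $1/3$.
\end{theorem}

\section{Proof of convergence}

\subsection{Outline of the proof}

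The proof of Theorem~\ref{main} has four steps.
\begin{enumerate}
\item A state of low energy density that differed from $\rho$ on many balls would be favoured by an admissible perturbation. Under (S) the ground state energy depends too smoothly on the perturbation for this to happen.
\item The same estimate shows that any two ground states are close on large balls.
\item The time average of $O$ then has an exponentially sharp value on the ground state space. This value can be read off from any state that is moderately close to $\rho$ on a ball.
\item The ground state of one open cube, averaged over translations, is such a state. It does not depend on the torus, which gives both the convergence and the algorithm.
\end{enumerate}

\subsection{Some lemmas}

Let $H$ be stably gapped, and let $\kappa$ be the supremum of $E_m(H+V)-E_1(H+V)$ over admissible $V$. If $m>m_0$, then $\kappa\leq1/L$ by assumption. If $m\leq m_0$, then $\kappa\leq C$. Indeed, delete all terms of $H+V$ that touch a fixed set of $\lceil\log_dm\rceil$ sites. This changes the operator by at most $C$ in norm and makes every level at least $m$-fold degenerate.

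\begin{lemma}\label{energy}
For every state $\sigma$, every non-empty $S\subset\Lambda$, every $R\geq1$ and every $0<\theta\leq\epsilon$,
\[
\frac1{|S|}\sum_{x\in S}\|\sigma-\rho\|_{B_R(x)}\leq\frac{R^p}{\theta}\cdot\frac{\sigma(H)-E_1+\kappa}{|S|}+C\theta .
\]
\end{lemma}

\begin{proof}
Choose observables $v_x$ on $B_R(x)$ with $\rho(v_x)-\sigma(v_x)=\|\sigma-\rho\|_{B_R(x)}$. Put $V=\sum_{x\in S}v_x$ and $s=\theta R^{-p}$. For $0\leq u\leq s$ the perturbation $uV$ is admissible, so Lemma~\ref{flow} applies to $H_u=H+uV$. The function $e(u)=\tr(P_uH_u)/m$ has the derivatives
\[
e'(u)=\tr(P_uV)/m,\qquad e''(u)=\tr(P_u\,i[V,K_u])/m .
\]
By Lemma~\ref{LR},
\[
\sum_{y\in S}\|[\tau_t^{H_u}(v_x),v_y]\|\leq CR^D\sum_y\min\{1,e^{C|t|-\dist(x,y)/R}\}\leq CR^{2D}(1+|t|)^D .
\]
Inserting this into $K_u=\sum_{x\in S}\cI_u(v_x)$ gives $|e''(u)|\leq C|S|R^{2D}$. Taylor's formula and the variational principle now yield
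\[
E_1+s\rho(V)-C|S|R^{2D}s^2\leq e(s)\leq E_1(H_s)+\kappa\leq\sigma(H)+s\sigma(V)+\kappa .
\]
We divide by $s|S|$ and use $R^{2D}s\leq\theta$.
\end{proof}

\begin{lemma}\label{indist}
There is a constant $C_0$ with the following property. If $H$ is TI and stably gapped and $L\geq C_0R^p$, then
\begin{equation}\label{close}
\|\psi-\rho\|_{B_R(x)}\leq\tfrac12\qquad\text{for all $x$ and all unit vectors }\psi\in\ran P .
\end{equation}
\end{lemma}

\begin{proof}
Note that $\psi(H)-E_1\leq\kappa$. If $m>m_0$, Lemma~\ref{energy} with $S=\{x\}$ bounds the distance by $2R^p/(\theta L)+C\theta$.

Suppose that $m\leq m_0$, and let $\phi_1,\dots,\phi_m$ be an orthonormal basis of $\ran P$. Let $\sigma_1,\dots,\sigma_{m^2}$ be the states of the vectors $\phi_j$, $(\phi_j+\phi_k)/\sqrt2$ and $(\phi_j+i\phi_k)/\sqrt2$ with $j<k$. Every state on $\ran P$ is an affine combination of these, with coefficients bounded in terms of $m_0$. Hence
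\[
\sup_\psi\|\psi-\rho\|_{B_R(x)}\leq C\sum_{k=1}^{m^2}\|\sigma_k-\rho\|_{B_R(x)} .
\]
The left-hand side does not depend on $x$, since $P$ commutes with translations. We average over $x$ and apply Lemma~\ref{energy} with $S=\Lambda$ to each $\sigma_k$. This gives the bound $CR^p/(\theta N)+C\theta$.

In both cases it suffices to choose first $\theta$ small and then $C_0$ large.
\end{proof}

We turn to the time average. Let $2R<L$, let $O$ be an observable on $B_{R/2}(x)$, and write $B=B_R(x)$. With $g(t)=(2\pi R)^{-1/2}e^{-t^2/(2R)}$ we define
\begin{equation}\label{filter}
\bar O=\int g(t)\,\tau_t^H(O)\,dt,\qquad\hat O=\int g(t)\,\tau_t^{H_B}(O)\,dt .
\end{equation}
The operator $\hat O$ acts on $B$ and depends only on the terms of $H$ inside $B$. To allow for rounding errors, let $A$ be any Hermitian operator on $B$ with $\|A-\hat O\|\leq e^{-R}$.

\begin{lemma}\label{sharp}
Suppose that $E_{m+1}-E_m\geq\gamma$ and that \eqref{close} holds. Then:
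\begin{enumerate}
\item $\|(\bar O-\rho(O))P\|\leq Ce^{-cR}$.
\item If $\|\sigma-\rho\|_B\leq1/2$, every median of $A$ in $\sigma$ lies within $Ce^{-cR}$ of $\rho(O)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The terms of $H-H_B$ that meet $B$ are at distance at least $R/2-2$ from the support of $O$. Duhamel's formula and Lemma~\ref{LR} give
\begin{equation}\label{duhamel}
\|\tau_t^H(O)-\tau_t^{H_B}(O)\|\leq CR^{2D}e^{C|t|-R/2}.
\end{equation}
We use this for $|t|\leq cR$ and the Gaussian tail bound otherwise. It follows that $\|A-\bar O\|\leq Ce^{-cR}$.

Next we shift the contour in the integral for $(1-P)\bar OP$ from $t$ to $t+i\beta$ with $\beta>0$. The operator in the integrand then has norm at most $e^{-\beta\gamma}$, while $\int|g(t+i\beta)|\,dt=e^{\beta^2/(2R)}$. The choice $\beta=\gamma R$ gives $\|(1-P)\bar OP\|\leq e^{-\gamma^2R/2}$. Altogether,
\[
\|A-\bar O\|+\|(1-P)\bar OP\|\leq\eta:=Ce^{-cR}.
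\]

Let $\psi\in\ran P$ be a unit eigenvector of $P\bar OP$ with eigenvalue $\lambda$. Then $\|(A-\lambda)\psi\|\leq\eta$. By Chebyshev's inequality, a measurement of $A$ in $\psi$ gives a value within $4\eta$ of $\lambda$ with probability at least $15/16$. If another eigenvector $\psi'\in\ran P$ had an eigenvalue farther than $8\eta$ from $\lambda$, the same event would have probability at most $1/16$ in $\psi'$. This is impossible: $A$ acts on $B$, so by \eqref{close} the two probabilities differ by at most $1/2$.

The eigenvalues of $P\bar OP$ on $\ran P$ therefore lie within $8\eta$ of each other. Their mean is $\rho(\bar O)=\rho(O)$. Hence
\[
\|(\bar O-\rho(O))P\|\leq9\eta,\qquad\|(A-\rho(O))P\|\leq9\eta,
\]
which proves the first assertion. The event $|A-\rho(O)|\leq36\eta$ now has probability at least $15/16$ in $\rho$. In $\sigma$ it has probability at least $15/16-1/4>2/3$, which proves the second.
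\end{proof}

\subsection{The core argument}\label{core}

Let $O$ be an observable on $B_{R/2}$ and let $\ell\geq C_1R^p$, where $C_1\geq C_0$ is a large constant. Consider the following procedure, which uses only $h$, $O$, $R$ and $\ell$.
\begin{enumerate}
\item On a cube $Q$ of side $\ell$, find a state $\phi$ with $\phi(H_Q)\leq E_1(H_Q)+1$.
\item Restrict $\phi$ to each ball $B_R(x)\subset Q$ and translate the result to $B_R$. Let $\bar\phi$ be the average of these states.
\item Form $A$ as described after \eqref{filter}, and return a median $\lambda$ of $A$ in $\bar\phi$.
\end{enumerate}

\begin{lemma}\label{median}
If $H_L$ is stably gapped and either $L=\ell$ or $L\geq\ell^2$, then $|\lambda-\rho_L(O)|\leq Ce^{-cR}$.
\end{lemma}

\begin{proof}
Place $\lfloor L/\ell\rfloor^D$ disjoint copies of $Q$ in the torus. In both cases at most $DN/\ell$ sites are left over. Let $\sigma$ be the product of a copy of $\phi$ on each cube and an arbitrary state on the remaining sites. The sum of the cube Hamiltonians differs from $H_L$ by at most $CN/\ell$ in norm, and $\sigma$ minimizes this sum up to $N/\ell^D$. Therefore
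\begin{equation}\label{surface}
\sigma(H_L)-E_1+\kappa\leq CN/\ell .
\end{equation}
Let $S$ consist of the copies of the centres used in step 2. For large $C_1$ we have $|S|\geq N/2$. Since $\rho_L$ is TI, convexity and Lemma~\ref{energy} give
\[
\|\bar\phi-\rho_L\|_{B_R}\leq\frac1{|S|}\sum_{x\in S}\|\sigma-\rho_L\|_{B_R(x)}\leq\frac{CR^p}{\theta\ell}+C\theta .
\]
This is at most $1/2$ if we choose first $\theta$ small and then $C_1$ large. The claim follows from Lemmas~\ref{indist} and~\ref{sharp}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}, Corollary~\ref{phase} and Theorem~\ref{most}}

\begin{proof}[Proof of Theorem~\ref{main}]
Bounded values of $L$ are covered by adjusting the constants. For large $L\in\cL$ put $\ell=L$ and $R=\lfloor(L/C_1)^{1/p}\rfloor$, and let $O$ be an observable on $B_{R/2}$. Lemma~\ref{median} applies with the same $\lambda$ to $L$ and to every $L'\in\cL$ with $L'\geq L^2$. Thus $|\rho_L(O)-\rho_{L'}(O)|\leq Ce^{-cR}$ for all these $L'$. It follows that $\rho_L(O)$ is a Cauchy sequence for every local $O$. The limit defines a TI state $\omega$ with
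\begin{equation}\label{rate}
|\rho_L(O)-\omega(O)|\leq Ce^{-cR}.
\end{equation}

Let $\psi\in\ran P_L$ be a unit eigenvector of $H_L$. Its expectation values do not change under time evolution, so $\psi(h_x)=\psi(\bar h_x)$. By the first part of Lemma~\ref{sharp} and \eqref{rate}, this lies within $Ce^{-cR}$ of $\omega(h)$. We sum over $x$ and absorb the factor $N\leq CR^{pD}$ into the exponential. This proves the second conclusion.

In particular $E_m-E_1\leq Ce^{-cR}$, and therefore
\[
\|P_L(\bar O-O)P_L\|\leq(E_m-E_1)\int|t|\,g(t)\,dt\leq Ce^{-cR}.
\]
Together with Lemma~\ref{sharp} and \eqref{rate}, this proves the first conclusion.

For the third, we run the procedure of Section~\ref{core} with $R=\lceil C(r+\log(1/\delta))\rceil$ and $\ell=\lceil C_1R^p\rceil$. Letting $L\to\infty$ in Lemma~\ref{median} shows that $|\lambda-\omega(O)|\leq\delta$. All matrices involved have size at most $d^{\ell^D}$. Approximate diagonalization takes time polynomial in this size and in the number of digits. It provides $\phi$, the operator $A$, and the distribution of $A$ in $\bar\phi$ up to a total error of $1/10$. Our definition of a median leaves room for this error.
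\end{proof}

\begin{proof}[Proof of Corollary~\ref{phase}]
We transport the first conclusion of Theorem~\ref{main} along the path, as in \cite{BMNS,Huang20}. Let $O$ be an observable on $B_k$, let $L>16k$, and let $U_u$ and $K_u=\sum_x\cI_u(\dot h_x)$ be as in Lemma~\ref{flow}. By the first part of Lemma~\ref{LR} and the decay of $F$, the generator $K_u$ satisfies the hypothesis of the second part.

Define $K_u'$ by keeping only the terms with $x\in B_{4k}$ and replacing the Hamiltonian in $\cI_u$ by its restriction to $B_{8k}$. Let $U'_u$ be the corresponding propagator. The observable $O_k=(U'_1)^\dagger OU'_1$ acts on $B_{8k}$ and does not depend on $L$. By \eqref{duhamel}, each term that was kept has changed by at most $Ce^{-c\sqrt k}$. By Lemma~\ref{LR}, the commutator of a discarded term with $O$, evolved under $K_u$, has norm at most $Ce^{-c\sqrt{\dist(x,0)}}$. Duhamel's formula gives $\|U_1^\dagger OU_1-O_k\|\leq Ce^{-c\sqrt k}$. Consequently
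\[
\|P_L^{(1)}OP_L^{(1)}-\omega(O_k)P_L^{(1)}\|\leq Ce^{-c\sqrt k}\qquad\text{whenever }L\geq Ck^p,
\]
where $\omega$ is the limit state of $h^{(0)}$. This proves convergence at the stated rate. To compute the limit it suffices to diagonalize $H_L^{(1)}$ for some $L=O(\log^{2p}(1/\delta))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{most}]
Take $R=\lceil C(r+\log(1/\delta))\rceil$ and $\ell=\lceil CR^p/\nu^2\rceil$. If $L<\ell$, we diagonalize $H$. Otherwise we cut the torus into boxes with sides between $\ell$ and $2\ell$, and let $\sigma$ be the product of approximate ground states of the boxes. It satisfies \eqref{surface}.

Lemma~\ref{energy}, with $S=\Lambda$ and $\theta=c\nu$, bounds the average of $\|\sigma-\rho\|_{B_R(x)}$ by $\nu/2$. This distance therefore exceeds $1/2$ at no more than $\nu N$ sites. Since \eqref{close} is trivial for $m=1$, the median of Lemma~\ref{sharp} is accurate at all other sites.
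\end{proof}

\section{Proof of hardness}

We first encode a stable formula in a commuting Hamiltonian $H$. We then compare $H$ with a simpler Hamiltonian by an operator inequality and treat perturbations as relatively bounded. This device is used for matrix product states in \cite{Yarotsky,SW}. The relative bound is obtained by the method of Bravyi and Hastings \cite{BH}. Their theorem cannot simply be quoted, because the terms of $H$ in a small region do not determine the ground state there. In this section $C$ and $c$ are absolute constants.

\subsection{The construction}

Take a formula as in Theorem~\ref{pcp} with a unique satisfying assignment $a^*$ and with at most $n$ variables and $n$ clauses. Put $W=20n$ and $L=2W(n+2)$, so that $N\leq W^4$. We place variable $i$ at $(0,2Wi)$ and clause $j$ at $(2Wj,0)$, where $1\leq i,j\leq n$. For each occurrence of $i$ in $j$, we join these points by a horizontal and a vertical segment that meet at the corner $(2Wj,2Wi)$. The \emph{ribbon} of a segment is the rectangle of sites within distance $W/2$ of it. Every site lies in at most $b+3$ ribbons.

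Each ribbon, viewed as a rectangular grid graph, has its own qubit on every edge. The qubit is stored at the left or lower endpoint of the edge. We add idle qubits so that every site holds $2(b+3)$ qubits. The \emph{generators} are:
\begin{itemize}
\item the stars $\prod_{e\ni v}Z_e$ of each ribbon, attached to the site $v$;
\item the faces $\prod_{e\in f}X_e$ of each ribbon, attached to the lower left corner of $f$;
\item the operators $Z$ of the idle qubits, attached to their sites.
\end{itemize}
They commute, and a generator attached to $x$ acts on $B_1(x)$. We call $n_g=(1-g)/2$ the value of the generator $g$. The only relations are that the stars of each ribbon multiply to one. By Euler's formula, every assignment of values with an even number of excited stars in each ribbon determines exactly one state.

The stars at the two ends of a segment are the \emph{terminals} of its ribbon, so each occurrence has four terminals. If no other star of a ribbon is excited, its two terminals have the same value. We define $H$ as the sum of the following projectors, each of which is a function of the $n_g$:
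\begin{enumerate}
\item $n_g$, for every generator that is not a terminal;
\item for each occurrence, a penalty if its two terminals at the corner differ;
\item for each variable, a penalty if the terminals located there are not all equal;
\item for each clause, a penalty if the values of the terminals located there violate it.
\end{enumerate}
This Hamiltonian can be written down in polynomial time. Its terms have bounded norm per site, and we postpone their normalization to the end.

Let $n_g^*=a_i^*$ for the terminals of the occurrences of variable $i$, and let $n_g^*=0$ for all other generators. These values determine a state $\Omega$ with $H\Omega=0$. It is the unique ground state of the comparison Hamiltonian
\[
G=\sum_g(n_g-n_g^*)^2 .
\]

\begin{lemma}\label{compare}
We have $G\leq CH$. In particular $\Omega$ is the unique ground state of $H$, and $E_2(H)\geq1$.
\end{lemma}

\begin{proof}
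Consider a joint eigenvector of the generators that violates $E$ terms of $H$. Let $a_i$ be the value of one fixed terminal at variable $i$. Call an occurrence of $i$ faulty if its four terminals are not all equal to $a_i$. In that case its variable term, its corner term or a term of type 1 in one of its ribbons is violated. Hence at most $bE$ occurrences are faulty.

A clause that is violated by $a$ has a faulty occurrence or a violated clause term. Theorem~\ref{pcp} therefore bounds the Hamming distance by $|a-a^*|\leq(b+1)E/\alpha$. At most $4bE+4b|a-a^*|$ terminals and at most $E$ other generators differ from $n_g^*$, which proves the inequality. The gap follows because $H$ has integer spectrum.
\end{proof}

Let $P_r(x)$ project onto the states with $n_g=n_g^*$ for all generators attached to sites of $B_{r+1}(x)$. Clearly
\begin{equation}\label{count}
\sum_x(1-P_r(x))\leq(2r+3)^2G .
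\end{equation}
The next lemma expresses that the bit carried by a ribbon is invisible away from its terminals.

\begin{lemma}\label{tqo}
If $r\leq W/4$ and $O$ is any operator on $B_r(x)$, then $\|OP_r(x)\|=\|O\Omega\|$.
\end{lemma}

\begin{proof}
It suffices to show that $P_r(x)TP_r(x)$ is a multiple of $P_r(x)$ for every Pauli operator $T$ on $B_r(x)$. The multiple must then be $\langle\Omega,T\Omega\rangle$, and the claim follows by expanding $O^\dagger O$.

If $T$ anticommutes with a generator, that generator is attached to $B_{r+1}(x)$ and the multiple is zero. Otherwise we show that $T$ is, up to a phase, a product of generators attached to $B_{r+1}(x)$. This is clear on the idle qubits. Consider a ribbon, and let $Q$ be its intersection with $B_{r+1}(x)$. This is a rectangle containing both endpoints of every edge of the ribbon on which $T$ acts.

The $X$-part of $T$ has even degree at every vertex, so it is a product of faces of $Q$. The $Z$-part meets every face in an even number of edges, so it is the edge boundary of a set of vertices. The rectangle $Q$ spans neither the width nor the length of the ribbon. Its complement in the ribbon is therefore connected and lies on one side of this boundary. Thus the $Z$-part is a product of stars in $Q$.
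\end{proof}

\subsection{Stability of the gap}

\begin{lemma}\label{stable}
If $\epsilon$ is a sufficiently small absolute constant and $p=8$, then $E_2(H+V)-E_1(H+V)\geq3/4$ for every admissible $V$.
\end{lemma}

\begin{proof}
Let $R$ be the range of $V$. If $R\geq\sqrt W$, then $\|V\|\leq\epsilon NR^{-8}\leq\epsilon$, and the claim is immediate. Let $R<\sqrt W$ and put $H_u=H+uV$. Suppose that $H_u$ has gap at least $1/2$ for $0\leq u\leq s$, where $s\leq1$. By continuity it is enough to show that $H_s$ then has gap at least $3/4$.

We apply Lemma~\ref{flow} with $m=1$ and $\gamma=1/2$. It gives $\frac{d}{du}U_u^\dagger H_uU_u=U_u^\dagger\cF_u(V)U_u$, and hence
\[
U_s^\dagger H_sU_s=H+\sum_xw_x,\qquad w_x=\int_0^sU_u^\dagger\cF_u(v_x)U_u\,du .
\]
The vector $\Omega$ is an eigenvector of every $w_x$. After subtracting constants, which does not affect the gap, we have $w_x\Omega=0$ and $\|w_x\|\leq C\epsilon R^{-8}$.

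We first check that $w_x$ is localized on the scale $R$. By the first part of Lemma~\ref{LR}, both $\cF_u(v_x)$ and $\cI_u(v_x)$ lie within $C\epsilon R^{-6}e^{-c\sqrt k}$ of operators on $B_{kR}(x)$. Group the sites into cells with sides between $R$ and $2R$. A cell has at most $4R^2$ sites, so on the lattice of cells $K_u$ satisfies the hypothesis of the second part of Lemma~\ref{LR}, with absolute constants. It follows that $w_x$ also lies within $C\epsilon R^{-6}e^{-c\sqrt k}$ of an operator on $B_{kR}(x)$. We only need this for $k=2^j$, with the weaker error bound
\[
\delta_j=C\epsilon R^{-6}2^{-9j}.
\]

Let $r_j=2^jR$, and let $J\geq0$ be the largest integer with $r_J\leq W/4$. Then $2^J\geq\sqrt W/8$. The approximant on $B_{r_j}(x)$ maps $\Omega$ to a vector of norm at most $\delta_j$. Lemma~\ref{tqo} therefore gives $\|w_xP_{r_j}(x)\|\leq2\delta_j$ for $j\leq J$. Consider the decomposition of the identity into the orthogonal projectors
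\[
\Pi_0=1-P_{r_0}(x),\qquad\Pi_j=P_{r_{j-1}}(x)-P_{r_j}(x)\quad(1\leq j\leq J),\qquad\Pi_{J+1}=P_{r_J}(x).
\]
We have $\|w_x\Pi_j\|\leq C\delta_j$ for all $j$. Since $w_x$ is Hermitian, this implies $\|\Pi_iw_x\Pi_j\|\leq C\sqrt{\delta_i\delta_j}$. For any vector $\psi$, the Cauchy--Schwarz inequality gives
\[
|\langle\psi,w_x\psi\rangle|\leq C\Big(\sum_{j=0}^{J+1}\sqrt{\delta_j}\,\|\Pi_j\psi\|\Big)^2\leq C\sum_{j=0}^{J+1}2^j\delta_j\,\|\Pi_j\psi\|^2 .
\]
We sum over $x$. For $j\leq J$ we use $\Pi_j\leq1-P_{r_j}(x)$ and \eqref{count}, and for the last term we use $\Pi_{J+1}\leq1$. This yields
\[
\pm\sum_xw_x\leq C\epsilon\,G+C\epsilon\,N2^{-8J}\leq C\epsilon\,(H+1),
\]
where the last step uses Lemma~\ref{compare} and $N\leq W^4$. By the min-max principle, the lowest level of $H+\sum_xw_x$ is at most $C\epsilon$ and the second is at least $1-C\epsilon$. For small $\epsilon$ the gap is at least $3/4$.
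\end{proof}

\subsection{Proof of Theorem~\ref{hard}}

\begin{proof}
Let $g$ be a terminal at variable $i$, and consider $H^{(i)}=H+\frac18n_g$. The additional term changes every gap by at most $1/8$. By Lemma~\ref{stable}, $H^{(i)}$ is thus stably gapped with $m=1$ and $\gamma=1/2$. Its ground state is $\Omega$, and
\[
E_1(H^{(i)})=a_i^*/8,\qquad\langle\Omega,n_g\Omega\rangle=a_i^* .
\]
An estimate of the first number to within $1/20$, or of the second to within $1/3$, determines $a_i^*$. Doing this for every $i$ finds the satisfying assignment, which is NP-hard under randomized reductions by Theorem~\ref{pcp} and \cite{VV}. Finally, we divide $H^{(i)}$ by an absolute constant to achieve $\|h_x\|\leq1$. This divides $\gamma$, $\epsilon$ and the required accuracy of the energy by the same constant.
\end{proof}

\section{Discussion}

We have shown that a stable gap makes the local ground state properties of a TI Hamiltonian computable in quasi-polynomial time, whatever the dimension and the phase. For these quantities there can be no quantum advantage that is exponential in $1/\delta$, in contrast with the evidence for polynomially small gaps \cite{DCST}. The proof uses translational invariance to pass from most sites to all sites. Theorem~\ref{hard} shows what can happen otherwise: topological charges can tie a sparse set of sites to a global constraint problem.

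The power law in \eqref{adm} was chosen for definiteness. If $R^p$ is replaced by an increasing function $w(R)\geq R^{2D}$, the proof of Lemma~\ref{median} applies unchanged with $\ell\geq C_1w(R)$. For subexponential $w$, the finite-size errors then decay faster than every power of $L$, and the running time is $\exp(\delta^{-o(1)})$.

Two questions remain open. Our argument gives no quasi-polynomial algorithm if stability is known only for perturbations of a fixed range, or if only the gap itself is known. It would also be interesting to know whether the running time in Theorem~\ref{main} can be made polynomial in $1/\delta$.

\end{document}
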